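\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\define}[1]{\textbf{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Projections and flips]{Subsurface distances in fibered $3$--manifolds by counting flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with better constants, of the theorems of Minsky and Taylor on subsurface projections in the fibers of a hyperbolic $3$--manifold. Both their uniform bound and their subsurface dichotomy come from one count of flips in a periodic sequence of triangulations.
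\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that an orientable finite-volume hyperbolic $3$-manifold $M$ fibers over the circle with fiber $F$, and write $\lambda^\pm$ for the invariant foliations of the pseudo-Anosov monodromy $\phi$. Each subsurface $Y\subset F$ has a projection distance $d_Y(\lambda^-,\lambda^+)$ in the sense of Masur--Minsky \cite{MM}. By work of Minsky \cite{Min} and Brock--Canary--Minsky \cite{BCM}, these numbers govern the geometry of $M$, up to errors that depend on the topology of $F$.

A single manifold can have fibers of unbounded complexity, so it is natural to look for estimates that do not depend on the fiber. Minsky and Taylor found such estimates, first when all singularities of $\lambda^\pm$ are punctures \cite{MT1}, and then, by a considerably harder argument, in general \cite{MT2}. Here we give a short proof of the general case.

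\subsection*{Main results}
Every fiber of $M$ lies in the cone $\R_+\FF$ over a fibered face $\FF$ of the Thurston norm ball \cite{Thu}. The face determines a pseudo-Anosov flow on $M$ and a veering triangulation $\tau$ of the complement of the singular orbits. Let $|\FF|$ be the number of tetrahedra of $\tau$.

\begin{theorem}[Uniform bound]\label{th:bound}
If $Y$ is a subsurface of any fiber in $\R_+\FF$, then
\[
\big(|\chi(Y)|+1\big)\cdot\big(d_Y(\lambda^-,\lambda^+)-36\big)\le 15\,|\FF|.
\]
\end{theorem}

The second theorem compares two fibers over one face.

\begin{theorem}[Dichotomy]\label{th:dichotomy}
Let $F$ and $S$ be fibers in $\R_+\FF$, and let $W$ be a subsurface of $F$ with
\[
d_W(\lambda^-,\lambda^+)>135\,|\chi(S)|+36 .
\]
Then a homotopy through surfaces transverse to the flow takes $W$ to an embedded subsurface $W'\subset S$, and $d_{W'}(\lambda^-,\lambda^+)=d_W(\lambda^-,\lambda^+)$.
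\end{theorem}

These imply the two main theorems of \cite{MT2}, Theorems 1.1 and 1.2 there. With the value $D=15$ used in that paper, the first asserts that
$\max\{|\chi(Y)|,1\}\cdot(d_Y(\lambda^-,\lambda^+)-240)\le 30|\FF|$,
and the second has threshold $135|\chi(S)|+240$. As in \cite{MT2}, the manifold may be closed or cusped, and the subsurface may be an annulus.

\subsection*{Relation to earlier work}
The closest work is \cite{MT2}, which contains the only previous proof known to us. Its theorems were applied by Viaggi \cite{Via}, and its methods were developed further by Aougab--Futer--Taylor \cite{AFT}. That proof makes $\partial Y$ simplicial in $\tau$, studies the lattice of sections through $\partial Y$, locates the top and bottom sections by an induction on diagonal exchanges, and cuts out a simplicial pocket for $Y$ that embeds in $M$. For the dichotomy it also needs a theorem about immersed subsurfaces \cite[Theorem 1.3]{MT2}.

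We use none of these steps, and we neither use nor reprove the theorem on immersions. Instead we fix one periodic sequence of flips, independent of $Y$, and let its edges cut across $\partial Y$. The triangulations trace a coarse path from $\lambda^-$ to $\lambda^+$ in the arc and curve graph of $Y$. Call $Y$ \emph{active} while this path is far from both ends. The main observation is that the translates $\phi^n(Y)$ that are active at a given time meet any one edge in at most three segments altogether. This takes the place of the embedded pocket.

Beyond standard surface topology and flat geometry, the inputs are the definition and invariance of $\tau$, Fried's flow, and the convex representative of a subsurface in the flat metric. All three are also background for \cite{MT2}, and they are stated in Section~\ref{sec:background}. No result proved in \cite{MT2} is used.

Several ideas are borrowed. From \cite{MT2} we take the use of essential subgraphs to project a triangulation, the fact that deleting $|\chi(Y)|$ edges leaves an essential subgraph, and the plan of counting the edges of $S$ in the dichotomy (Corollary 2.3 and Lemmas 5.2 and 7.2 there). Lemma~\ref{lem:short} is a form of Rafi's strip estimate \cite[Section 5]{Raf1}, and active times are modeled on his intervals along a Teichm\"uller geodesic \cite{Raf2}. Lemma~\ref{lem:disjoint} adapts Leininger's proof, recorded in \cite{Man}, of Behrstock's inequality \cite{Beh}. Lemma~\ref{lem:five} is an elementary case of the kind of estimate found by Aougab \cite{Aou} and Bowditch \cite{Bow}, and its surgery step goes back to Hatcher \cite{Hat} and Hempel \cite{Hem}.

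\subsection*{Summary of the paper}
Section~\ref{sec:background} fixes notation and collects background. Section~\ref{sec:flat} shows that where $Y$ meets one of its translates, the boundary of the translate is close to $\lambda^+$ or $\lambda^-$ in $Y$. Section~\ref{sec:active} proves the bound of three segments per edge. The count is carried out in Section~\ref{sec:count}, where it gives Theorem~\ref{th:bound}. In Section~\ref{sec:dichotomy} we apply it to a smaller set of edges and prove Theorem~\ref{th:dichotomy}.

\section{Background}\label{sec:background}

This section contains one elementary estimate in the arc and curve graph, followed by the results that we quote.

\subsection{Arc and curve graphs}
A subsurface $Y\subset F$ is always connected and $\pi_1$-injective, is not a disk or a peripheral annulus, and is not isotopic to $F$. We identify it with its interior when convenient. The graph $\A(Y)$ has a vertex for each isotopy class of essential simple closed curve or proper arc, and edges record disjointness. In an annulus only arcs are used, and isotopies fix their endpoints; distinct vertices $a,b$ are then at distance $1+i(a,b)$, where $i$ is the geometric intersection number. We write $\dist_Y$ for the \emph{least} distance between two vertices or sets of vertices.

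The leaves of $\lambda^\pm$ that are essential in the cover of $F$ corresponding to $\pi_1(Y)$ form a set $\pi_Y(\lambda^\pm)\subset\A(Y)$ of diameter at most $2$. (For an annulus one uses the arc graph of the compactified cover.) The number $d_Y(\lambda^-,\lambda^+)$ is the \emph{diameter} of $\pi_Y(\lambda^-)\cup\pi_Y(\lambda^+)$. See \cite{MM} or \cite[Section 2.2]{MT1}.

\begin{lemma}\label{lem:five}
If $a,b\in\A(Y)$ and $i(a,b)\le 2|\chi(Y)|+2$, then $\dist_Y(a,b)\le5$.
\end{lemma}

\begin{proof}
This is clear for an annulus. Otherwise set $k=|\chi(Y)|$ and compactify each end of $Y$ by a circle. We keep $a$ and $b$ in minimal position, and stop if they become disjoint.

If $a$ is a curve, it meets every component of $Y\ssm b$, so there is an arc from $\partial Y$ to $a$ that misses $b$. Banding $a$ to $\partial Y$ along it gives an essential arc adjacent to $a$, with no more crossings with $b$. Treat $b$ likewise. At a cost of $2$ in distance, $a$ and $b$ are now arcs.

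Follow $b$ from an endpoint to its first crossing with $a$, and continue along either half of $a$. The two resulting arcs can be made disjoint from $a$, and they are essential by minimal position. Together they cross $b$ at most $2k+1$ times. So at a further cost of $1$ we may assume that $1\le n=i(a,b)\le k$.

It remains to find an essential arc or curve disjoint from $a\cup b$. Cutting $Y$ along $a$ and then along the $n+1$ segments of $b$ gives a surface of Euler characteristic $n+2-k\le 2$. If there is no such arc or curve, each component is a disk or an annulus around a boundary circle of $Y$, and it meets $\partial Y$ in a connected or empty set. The four segments of $\partial Y$ cut out by the endpoints of $a$ and $b$ then lie in four different disks. The Euler characteristic is therefore at least $4$, a contradiction.
\end{proof}

\subsection{Veering triangulations}
Give $F$ the singular flat metric in which $\lambda^+$ is vertical and $\lambda^-$ is horizontal. Let $\ol F$ be its completion, let $\Sigma\subset\ol F$ be the set of singularities and punctures, and put $\mathring F=\ol F\ssm\Sigma$. Write $h(c)$ and $v(c)$ for the total horizontal and vertical lengths of a path or graph $c$. The map $\phi$ is affine, and multiplies $h$ by a constant $K>1$ and $v$ by $K^{-1}$. No saddle connection is vertical or horizontal, and every infinite half-leaf is dense.

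\begin{theorem}[Agol \cite{Ago}; Gu\'eritaud {\cite[Section 2]{Gue}}]\label{th:flips}
There are an integer $N\ge1$ and triangulations $\Delta_t$ of $\ol F$ by saddle connections, for $t\in\Z$, with vertex set $\Sigma$, such that:
\begin{enumerate}
\item $\Delta_{t+1}$ is obtained from $\Delta_t$ by flipping one edge $e_t$;
\item $\phi(\Delta_t)=\Delta_{t-N}$;
\item each edge is a diagonal of an immersed rectangle with horizontal and vertical sides and with no point of $\Sigma$ in its interior.
\end{enumerate}
Stacking one tetrahedron for each flip and dividing by $\phi$ gives the veering triangulation $\tau$ of the mapping torus $\mathring M$ of $\phi|_{\mathring F}$.
\end{theorem}

Here flips that are simultaneous in Gu\'eritaud's construction have been ordered periodically. Thus $\tau$ has $N$ tetrahedra, and $e_1,\dots,e_N$ map bijectively to the edges of $\tau$. Each $\Delta_t$ gives a simplicial map $\mathring F\to\mathring M$, properly homotopic to the inclusion of the fiber, which we call a \define{layer}. We also write $\Delta_t$ for the $1$-skeleton.

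\subsection{Fibered faces}\label{sec:faces}
By Fried \cite{Fri}, the fibers in $\R_+\FF$ can be isotoped to be cross sections of one flow, with their pseudo-Anosov monodromies as first return maps. Their foliations are cut out by one pair of flow-invariant singular foliations of $M$.

Consequently the universal cover $\wt F$ of each such fiber is identified with the space $\OO$ of flow lines in $\wt M$, and $\pi_1(M)$ acts on $\OO=\wt F$ as the group of lifts of powers of $\phi$. The two foliations of $\OO$ do not depend on the fiber. Nor does the topology of its completion, which has one extra point for each cusp of $\wt M$. The transverse measures do depend on the fiber.

The manifold $\mathring M$ is the complement of the singular orbits. By an observation of Agol, all fibers in $\R_+\FF$ give the same triangulation $\tau$ of $\mathring M$ up to isotopy \cite[Proposition 2.7]{MT1}. In particular $N=|\FF|$.

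\subsection{Flat subsurfaces}
The completion $\widehat F$ of $\wt F$ is a CAT$(0)$ space. A path in $\ol F$ is \define{geodesic} if its lifts to $\widehat F$ are. (When one of our paths passes through a puncture, it lies on the boundary of a specified region of $F$, and this determines its lifts.) We use the following description of the flat convex core of a subsurface; compare \cite{Raf1}.

\begin{proposition}[{\cite[Lemmas 2.6 and 5.1, Proposition 5.2]{MT1}}]\label{prop:flat}
If $d_Y(\lambda^-,\lambda^+)\ge10$, then $Y$ is isotopic to an open subset of $F$ with the following properties.
\begin{enumerate}
\item Its completion $\ol Y$ in the path metric is a compact surface, obtained by adding a point for each puncture of $F$ in $Y$ and a circle for each other end.
\item The closure in $\widehat F$ of a component of the preimage of $Y$ is convex, and its quotient by $\pi_1(Y)$ is $\ol Y$.
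\item Each boundary circle is a closed geodesic made of saddle connections.
\item If $Y$ is an annulus, it is a maximal flat cylinder. Otherwise it contains no flat cylinder parallel to a boundary circle.
\end{enumerate}
\end{proposition}

We call such an open set $Y$ a \define{flat subsurface}. Its translates $\phi^n(Y)$ are flat as well. We write $\partial Y$ for the boundary of $\ol Y$. Its image in $\ol F$ misses $Y$ but need not be embedded, and $h(\partial Y)$ and $v(\partial Y)$ are counted with multiplicity. For a flat cylinder, $\A(Y)$ and $\dist_Y$ will refer to the compact annulus $\ol Y$, while $d_Y(\lambda^-,\lambda^+)$ keeps its original meaning.

Let $L^\pm=L^\pm(Y)$ be the set of arcs in which nonsingular leaves of $\lambda^\pm$ cross $Y$. We need three standard consequences of nonpositive curvature.

\begin{enumerate}
\item[(F1)] \emph{$Y$ contains at most $2|\chi(Y)|$ singularities.} This is Gauss--Bonnet: each has angle at least $3\pi$, and the angles along $\partial Y$ are at least $\pi$. The same bound holds for a whole fiber.

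\item[(F2)] \emph{Let $c$ be a geodesic in $\ol Y$ that meets $Y$. If $c$ has both endpoints in $\ol Y\ssm Y$, or is closed and made of saddle connections, then $c$ is essential.} Indeed, geodesics in $\widehat F$ are determined by their endpoints, so a lift of $c$ cannot leave a boundary line or a completion point and return to it. A closed geodesic is not homotopic to a point or a puncture. If it were homotopic into $\partial Y$, the flat strip theorem would contradict (4).

\item[(F3)] \emph{$d_Y(\lambda^-,\lambda^+)\le\dist_Y(L^-,L^+)+6$.} If $Y$ is not an annulus, convexity gives $L^\pm\subset\pi_Y(\lambda^\pm)$. If it is, extend arcs of $L^-$ and $L^+$ to complete leaves in the annular cover. By Gauss--Bonnet these cross at most once on each side of the cylinder \cite[Lemma 3.8]{Raf1}, so their distance grows by at most $2$. In both cases, add the diameters of $\pi_Y(\lambda^\pm)$.
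\end{enumerate}

\section{Flat subsurfaces and their translates}\label{sec:flat}

Fix a flat subsurface $Y$. We first give a test for an arc or curve to be near $L^\pm$, and then find arcs and curves to which it applies.

\begin{lemma}[Short paths]\label{lem:short}
Let $c$ be a piecewise straight path in $\ol Y$ representing a vertex of $\A(Y)$. Then
\[
h(c)\le h(\partial Y)\ \Longrightarrow\ \dist_Y(c,L^+)\le5,
\qquad
v(c)\le v(\partial Y)\ \Longrightarrow\ \dist_Y(c,L^-)\le5 .
\]
The same holds if $h$ and $v$ are replaced by any nonzero transverse measures for the vertical and horizontal foliations of $\ol Y$ that have no atoms and are finite on straight segments.
\end{lemma}

\begin{proof}
All but countably many vertical leaves of $\ol Y$ are arcs of $L^+$. Each has two ends on $\partial Y$, so the set of these arcs has transverse measure $h(\partial Y)/2$. On average such an arc meets $c$ exactly $2h(c)/h(\partial Y)\le2$ times. Some arc therefore meets $c$ at most twice, and Lemma~\ref{lem:five} applies. The other cases are identical.
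\end{proof}

Now let $Z=\phi^n(Y)$ with $n\neq0$, and suppose that $P$ is a component of $Y\cap Z$. Its completion $\ol P$ in the path metric is a compact surface with polygonal boundary $\partial P$, and it maps to both $\ol Y$ and $\ol Z$. Every point of $\partial P$ maps to $\partial Y$ or to $\partial Z$. It may do both, since the two boundaries can touch or share segments.

A \define{$Z$-side} of $P$ is a component of the set of points of $\partial P$ that map to $\partial Z$, provided that some point of this component maps into $Y$. We regard it as a simple arc or curve in $Y$ by pushing its interior slightly into $P$. The $Y$-sides are defined symmetrically.

\begin{lemma}[Sides]\label{lem:sides}
The region $P$ has a $Z$-side. Every $Z$-side $b$ runs at most once over each segment of $\partial Z$, is essential in $Y$, and satisfies $\dist_Y(b,L^-\cup L^+)\le5$. The same holds with $Y$ and $Z$ exchanged.
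\end{lemma}

\begin{proof}
Nested homeomorphic subsurfaces are isotopic, and $\phi^n$ is pseudo-Anosov, so $Y\not\subset Z$. Hence some point of $\partial P$ maps into $Y$, and this point lies on a $Z$-side.

A segment of $\partial Z$ has $Z$ on only one side in $\ol Z$, so $b$ runs over it at most once. Thus $b$ is a subpath, or the whole, of a circle of $\partial Z$, and in particular it is geodesic. If $b$ has endpoints, they are limits of points of $\partial P$ that do not map to $\partial Z$, so they map to $\partial Y$. By (F2), $b$ is essential in $Y$.

Finally, $h(b)\le h(\partial Z)=K^nh(\partial Y)$ and $v(b)\le v(\partial Z)=K^{-n}v(\partial Y)$. One of the two factors is less than $1$, so Lemma~\ref{lem:short} applies.
\end{proof}

\section{Veering triangulations and active subsurfaces}\label{sec:active}

In this section we project the triangulations $\Delta_t$ to $\A(Y)$. The goal is Lemma~\ref{lem:three}, which limits how much one flip can affect all the translates of $Y$ together.

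\subsection{Projecting a triangulation}
Let $A_t=A_t(Y)\subset\A(Y)$ be the set of essential simple closed curves and embedded proper arcs contained in the graph $\Delta_t\cap Y$. A \define{piece} of an edge $e$ in $Y$ is a component of the intersection of $Y$ with the interior of $e$.

Given a set $E$ of edges of $\tau$, let $G_t(E)\subset Y$ be the graph consisting of $\Sigma\cap Y$ and the pieces of those edges of $\Delta_t$ that map to $E$. Say that $E$ \define{supports} a subspace $V\subset H^1(Y;\R)$ if, for every $t$, the classes in $V$ vanish on all loops in $Y\ssm G_t(E)$. A loop inside a triangle is null-homotopic, so the set of all edges supports $H^1(Y;\R)$, which has dimension $|\chi(Y)|+1$.

\begin{lemma}[Deleting pieces]\label{lem:delete}
If $E$ supports $V$ and fewer than $\dim V$ pieces are deleted from $G_t(E)$, then what remains contains an element of $A_t$. In particular, $A_t\ne\emptyset$.
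\end{lemma}

\begin{proof}
Put $G=G_t(E)$. In the exact sequence of locally finite homology
\[
H_1^{\mathrm{lf}}(G)\to H_1^{\mathrm{lf}}(Y)\to H_1^{\mathrm{lf}}(Y\ssm G),
\]
the second map is Poincar\'e dual to the restriction $H^1(Y)\to H^1(Y\ssm G)$. So each class in $V$ is dual to a cycle in $G$, that is, a real combination of oriented pieces whose boundaries cancel at each point of $\Sigma\cap Y$. Choose these cycles to depend linearly on the class.

Having coefficient zero on a given piece is one linear condition. Hence some nonzero class is dual to a cycle that avoids the deleted pieces. This cycle is a combination of embedded circles and embedded proper arcs in its support. One of them is nonzero in $H_1^{\mathrm{lf}}(Y)$, and so is essential.
\end{proof}

\begin{lemma}[A coarse path]\label{lem:path}
The set $A_t\cup A_{t+1}$ has diameter at most $5$. Moreover, $\dist_Y(A_t,L^+)\le5$ for $t\gg0$, and $\dist_Y(A_t,L^-)\le5$ for $t\ll0$.
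\end{lemma}

\begin{proof}
The vertices of the graph $(\Delta_t\cup\Delta_{t+1})\cap Y$ are the singularities in $Y$ and possibly the point where $e_t$ crosses its replacement. By (F1) there are at most $2|\chi(Y)|+1$ of them. For two distinct embedded arcs or curves in this graph, each component of their intersection contains a vertex, and gives at most one crossing after a perturbation. Now apply Lemma~\ref{lem:five}.

By periodicity, $h(\Delta_t)\to0$ as $t\to+\infty$ and $v(\Delta_t)\to0$ as $t\to-\infty$. The second assertion follows from Lemma~\ref{lem:short}.
\end{proof}

\subsection{Active subsurfaces}
Say that $Y$ is \define{active} at time $t$ if
\[
\dist_Y(A_t,\,L^-\cup L^+)>10 .
\]

\begin{lemma}[Disjointness]\label{lem:disjoint}
If $Y$ and $Z=\phi^n(Y)$, with $n\ne0$, are both active at time $t$, then $Y\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $P$ is a component of $Y\cap Z$. Choose a $Z$-side $b$ and a $Y$-side $c$ of $P$. By Lemmas~\ref{lem:sides} and~\ref{lem:five},
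\begin{equation}\label{eq:three}
i(a,b)\ge3\ \text{ for all } a\in A_t(Y),
\qquad
i(a',c)\ge3\ \text{ for all } a'\in A_t(Z),
\end{equation}
where the intersection numbers are taken in $Y$ and in $Z$ respectively.

Fix $a\in A_t(Y)$, and consider the components $a'$ of $a\cap P$ that have an end on $b$. If the other end of $a'$ maps into $Z$, then it does not map into $Y$, so it is an end of $a$. This happens for at most two components, which we call exceptional.

Any other such $a'$ is a proper arc of $Z$ contained in $\Delta_t$. It lies in $P$, so it meets a small push-off of $c$ at most once near each end. By \eqref{eq:three} it is inessential in $Z$. Hence $a'$ and an arc $\beta\subset\partial Z$ bound an open disk $H\subset Z$.

We claim that $H\subset P$. If $\partial Y$ met $H$, we could follow it in both directions until it left $Z$ or closed up. It cannot meet $a'\subset Y$, so the resulting geodesic would lie in $H$, contrary to (F2) for $Z$. Thus the connected set $H\cup a'$ lies in $Y$, which proves the claim. It follows that $\beta$ is an arc of $\partial P$ that meets $b$ and maps to $\partial Z$. By the definition of a side, $\beta\subset b$.

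So every nonexceptional $a'$ bounds a disk in $P$ together with a subarc of $b$. Push $b$ into $P$, just past all these disks. The result meets $a$ at most once in each exceptional component, and nowhere else. Hence $i(a,b)\le2$, contradicting \eqref{eq:three}.
\end{proof}

\begin{lemma}[Three pieces]\label{lem:three}
An edge $e$ of $\Delta_t$ has at most three pieces in total in the translates $\phi^n(Y)$, $n\in\Z$, that are active at time $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:disjoint} these pieces are disjoint intervals of $e$, so at most two of them reach an end of $e$. It suffices to show that any other piece $a$, say in the active translate $Z$, contains the midpoint of $e$.

Suppose not. Rescale and reflect the two coordinates so that the rectangle of $e$ from Theorem~\ref{th:flips} is $[0,1]^2$, and
\[
a=\{(x,x):x_1<x<x_2\},\qquad 0<x_1<x_2\le\tfrac12 .
\]
The point $(x_2,x_2)$ lies on a saddle connection of $\partial Z$. This saddle connection cannot end inside the square, so in these coordinates its width or its height is at least $x_2>x_2-x_1$. Thus $h(a)\le h(\partial Z)$ or $v(a)\le v(\partial Z)$. But $a\in A_t(Z)$ by (F2), so Lemma~\ref{lem:short} shows that $Z$ is not active at time $t$.
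\end{proof}

\section{Uniform bounds from counting flips}\label{sec:count}

We can now prove the estimate behind both theorems.

\begin{proposition}[Counting flips]\label{prop:count}
Let $Y$ be a flat subsurface of $F$. If a set $E$ of edges of $\tau$ supports a subspace of $H^1(Y;\R)$ of dimension $r\ge1$, then
\[
r\cdot\big(d_Y(\lambda^-,\lambda^+)-36\big)\le15\,|E| .
\]
\end{proposition}

\begin{proof}
If $Y$ is active at time $t$ and the flipped edge $e_t$ maps to $E$, let $m_t(Y)$ be the number of pieces of $e_t$ in $Y$. Otherwise let $m_t(Y)=0$. Periodicity gives $m_{t+nN}(Y)=m_t(\phi^n(Y))$. Exactly $|E|$ of the edges $e_1,\dots,e_N$ map to $E$, so Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:total}
\sum_{t\in\Z}m_t(Y)=\sum_{t=1}^N\ \sum_{n\in\Z}m_t(\phi^n(Y))\le3|E| .
\end{equation}

By (F3) we may assume that $\dist_Y(L^-,L^+)>30$. Call $t$ \emph{early} if $\dist_Y(A_t,L^-)\le10$, and \emph{late} if $\dist_Y(A_t,L^+)\le10$. By Lemma~\ref{lem:path}, all $t\ll0$ are early, all $t\gg0$ are late, and an early time and a late time differ by at least $2$. Let $u$ be the first late time, and let $s$ be the last early time before $u$. Then $Y$ is active at the times $s+1,\dots,u-1$.

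Divide these times into consecutive blocks $B_0,\dots,B_k$, ending a block as soon as the sum of $m_t(Y)$ over it is at least $r$. Only the last block can have a smaller sum, so $kr\le3|E|$ by \eqref{eq:total}.

If $B_j=\{p,\dots,q\}$, then $\sum_{p\le t<q}m_t(Y)<r$. Thus fewer than $r$ pieces of $G_p(E)$ are removed in passing from $\Delta_p$ to $\Delta_q$, and Lemma~\ref{lem:delete} provides a vertex $a_j\in A_p\cap A_q$. By Lemma~\ref{lem:path}, consecutive $a_j$ are at most $5$ apart, $a_0$ is within $5$ of every vertex of $A_s$, and $a_k$ is within $5$ of every vertex of $A_u$. Therefore
\[
\dist_Y(L^-,L^+)\le15+5k+15\le30+15|E|/r ,
\]
and (F3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bound}]
We may assume that $d_Y(\lambda^-,\lambda^+)>36$, and hence that $Y$ is flat. Apply Proposition~\ref{prop:count} to the set of all $|\FF|$ edges of $\tau$, with $r=|\chi(Y)|+1$.
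\end{proof}

\section{The dichotomy for two fibers}\label{sec:dichotomy}

Let $\eta\in H^1(M;\Z)$ be the class dual to the second fiber $S$, so that $\pi_1(S)=\ker\eta$. Proposition~\ref{prop:count} will force $\eta$ to vanish on $W$, and Lemma~\ref{lem:short} will then force $W$ to embed in $S$.

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
By Proposition~\ref{prop:flat} we may take $W$ to be a flat subsurface of $F$.

\medskip\noindent
\emph{Step 1: $\pi_1(W)\le\pi_1(S)$.}
Choose a layer $\sigma\colon\mathring S\to\mathring M$ for the fiber $S$, and let $E$ be the set of edges of $\tau$ in its image. By (F1) we have $|\chi(\mathring S)|\le3|\chi(S)|$, so
\[
|E|\le3|\chi(\mathring S)|\le9|\chi(S)| .
\]

We check that $E$ supports the span of $\eta|_W$. Let $\gamma$ be a loop in $W\ssm G_t(E)$. If $\gamma$ lies inside one triangle of $\Delta_t$, it is null-homotopic. Otherwise, every edge that $\gamma$ meets maps to an edge outside $E$, and every open triangle that it meets has such an edge. The layer of $\Delta_t$ therefore sends $\gamma$ to a loop that misses the image of $\sigma$. Since $\sigma$ is dual to the restriction of $\eta$ to $\mathring M$, we get $\eta(\gamma)=0$.

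If $\eta|_W$ were nonzero, Proposition~\ref{prop:count} with $r=1$ would give $d_W(\lambda^-,\lambda^+)\le135|\chi(S)|+36$, contrary to hypothesis.

\medskip\noindent
\emph{Step 2: $W$ embeds in $S$.}
Work in $\OO=\wt F=\wt S$, as in Section~\ref{sec:faces}. Let $\wt W$ be the component of the preimage of $W$ whose stabilizer in $\pi_1(F)$ is $\Gamma=\pi_1(W)$. The flat metric of $S$ gives transverse measures $h'$ and $v'$ for the vertical and horizontal foliations of $\OO$. They are invariant under $\pi_1(S)$, so by Step 1 they descend to $\ol W$.

Suppose that $g\wt W$ meets $\wt W$ for some $g\in\pi_1(S)\ssm\Gamma$. Since $W$ is embedded in $F$, the element $g$ is a lift of $\phi^n$ with $n\ne0$. Put $Z=\phi^n(W)$. A component $\wt P$ of $\wt W\cap g\wt W$ covers a component $P$ of $W\cap Z$. Let $b$ be a $Z$-side of $P$, and lift it to a path $\wt b$ along the boundary of $\wt P$. By Lemma~\ref{lem:sides}, $b$ is essential in $W$, and $g^{-1}\wt b$ is a path along the boundary of $\wt W$ whose projection runs at most once over each segment of $\partial W$. Hence
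\[
h'(b)=h'(\wt b)=h'(g^{-1}\wt b)\le h'(\partial W),
\]
and likewise $v'(b)\le v'(\partial W)$. By Lemma~\ref{lem:short}, $b$ is within $5$ of both $L^+(W)$ and $L^-(W)$. Then (F3) gives $d_W(\lambda^-,\lambda^+)\le16$, a contradiction.

So the map $W=\wt W/\Gamma\to\OO/\pi_1(S)=S$ is an embedding. Let $W'$ be its image. Realize $\wt F$ and $\wt S$ as planes in $\wt M$; both are $\Gamma$-invariant. Slide $\wt W\subset\wt F$ along flow lines into $\wt S$, linearly in flow time. This is $\Gamma$-equivariant, so it descends to a homotopy from $W$ to $W'$ through surfaces transverse to the flow.

Finally, the covers of $F$ and $S$ corresponding to $W$ and $W'$ are both $\OO/\Gamma$, with the same pair of foliations. The projection distance is determined by these foliations (for an annulus, by the crossing numbers of their leaves), as noted in \cite[Lemma 2.8]{MT1}. Hence $d_{W'}(\lambda^-,\lambda^+)=d_W(\lambda^-,\lambda^+)$.
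\end{proof}

\end{document}
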